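\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\kk}{\mathrm k}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
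\title[Off-spectral expansions in several variables]{Off-spectral expansions of Bergman kernels in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm and Wennman expanded the coherent state rooted in a simply connected component of the forbidden region, for real-analytic exponentially varying weights in the plane. We prove such an expansion, to all orders, in $\C^d$ for every $d$, for $C^\infty$ weights without symmetry. The component is replaced by an analytic disc along which the plurisubharmonic envelope is exposed. This condition is open in both the root point and the potential, and the leading coefficient is explicit. For exposed curves of arbitrary topology we find the leading term on the diagonal. An annulus in $\C^2$ shows that a complete local expansion need not exist in that generality.
\end{abstract}
\maketitle

\section{Introduction}

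\subsection{Bergman kernels and forbidden regions}
Negative curvature of a weight $e^{-2mQ}$, or prescribed vanishing to high order, creates a forbidden region where the Bergman density is exponentially small. In one variable, Hedenmalm and Wennman \cite{HW} found a complete expansion of the normalized kernel rooted at a point of that region. They observed that their method does not readily extend to higher dimensions.

In this article we prove the higher-dimensional theorem. The coherent state now concentrates on a closed curve, which bounds an analytic disc through the root point. Its Gaussian profile across the curve is not determined locally, but by a maximum entropy problem on the disc.

\subsection{Coherent states and pluripotential theory}
Let $dA$ be $\pi^{-d}$ times Lebesgue measure on $\C^d$, and let $ds=d\theta/2\pi$ on the unit circle $\T$. A \emph{potential} is a continuous function $Q:\C^d\to\R\cup\{+\infty\}$ which is finite off a complex hypersurface and satisfies
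\[
Q\ge\psi_0:=c_0\log(1+|z|^2)-C_0
\]
for some $c_0,C_0>0$. Let $A^2_{mQ}$ be the space of entire functions $G$ with $\|G\|^2_{mQ}=\int|G|^2e^{-2mQ}dA<\infty$, and let $K_m$ be its reproducing kernel. The \emph{coherent state} rooted at $w$ is
\[
\kk_{m,w}=K_m(w,w)^{-1/2}K_m(\cdot,w).
\]
We write $\hat Q$ for the largest plurisubharmonic minorant of $Q$. The \emph{spectrum} is $\cS=\{\hat Q=Q\}$, and its complement is the \emph{forbidden region}.

\subsection{Earlier work on off-spectral expansions}
The expansion in \cite{HW} rests on the orthogonal foliation flow of \cite{HWa}. Other planar methods appear in \cite{H1,HWb,GW}, and Szeg\H o type asymptotics of the polynomial kernel in \cite{AC}. For planar orthogonal polynomials, Hedenmalm \cite{H2} recently obtained exponentially small errors. These works concern one variable and real-analytic data.

In several variables, Berman \cite{Be} identified the exponential growth rate of polynomial Bergman kernels with the envelope. Precise asymptotics in and near the forbidden region are known under torus symmetry \cite{SZ} or circle symmetry \cite{RS,ZZ}, and Molag \cite{Mo} treats the edge for product and radial potentials. We know of no earlier expansion of off-spectral coherent states in dimension $d\ge2$ without symmetry.

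\subsection{Off-spectral asymptotics of coherent states}
A \emph{bordered curve} is a set $D=f(\Sigma)\subset\C^d$, where $\Sigma$ is a compact connected bordered Riemann surface and $f$ is a $C^\infty$ embedding, holomorphic in the interior. We write $\Gamma=f(\partial\Sigma)$ and $D^\circ=D\setminus\Gamma$, and call $D$ a \emph{disc} if $\Sigma=\overline\D$. A smooth function $h$ near $D$ is \emph{holomorphic along $D$} if $\bar\partial h$ vanishes to infinite order on $D$. If $D$ is not a disc, we allow $\Im h$ to have periods.

\begin{defn}
The curve $D$ is \emph{exposed} if $D^\circ\cap\cS=\emptyset$, if $Q$ is $C^\infty$ near $\Gamma$, and if some $h$, holomorphic along $D$, satisfies
\begin{equation}\label{exposed}
\Re h=Q\ \text{ on }\Gamma,\qquad \hat Q\ge\Re h+c\dist(\cdot,D)^2\ \text{ near }D
\end{equation}
with $c>0$. We then say that $h$ \emph{exposes} $D$.
\end{defn}

By the maximum principle, $\hat Q=\Re h$ on $D$. No regularity of $\hat Q$ or $\partial\cS$ is assumed, and one minorant suffices to check \eqref{exposed}. For example, let $D=\overline\D\times\{0\}$, and let $Q\ge c\dist(\cdot,\Gamma)^2$ be any smooth function vanishing on $\Gamma$. Then $h=0$ exposes $D$, since $\dist(\cdot,D)^2$ is convex. The direct analogue of the hypotheses of \cite{HW} is covered as well.

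\begin{prop}\label{regular}
Let $D$ be a disc with $D^\circ\cap\cS=\emptyset$ and $\Gamma\subset\cS$, on which $\hat Q$ is harmonic. Suppose that near $\Gamma$ the potential is smooth and strictly plurisubharmonic, and $\cS=\{r\ge0\}$ with $r$ smooth and $dr\ne0$. Suppose also that near $D$ and off $\cS$, $\hat Q$ agrees with a smooth function $\breve Q$ whose Levi form has rank $d-1$ on $D$. Then $D$ is exposed.
\end{prop}

\noindent{\sc Notation.} Given a disc $D$ and $w\in D^\circ$, we parametrize so that $f(0)=w$. The zero-free holomorphic function $J$ on $D$ is the Jacobian of the canonical coordinates of Subsection \ref{ss:can}. For $d=1$ it is $f'\circ f^{-1}$. We put $\delta_m=m^{-1/2}(\log m)^{1/2}$.

\begin{thm}\label{main}
Let $D$ be an exposed disc and $w\in D^\circ$. There are functions $\cQ,\cB_0,\cB_1,\dots$, holomorphic along $D$, such that for every integer $\kappa\ge0$ and every $A>0$,
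\[
\kk_{m,w}(z)=m^{\frac d2-\frac14}e^{m\cQ(z)}\Big\{\sum_{j=0}^\kappa m^{-j}\cB_j(z)+O(m^{-\kappa-1})\Big\}
\]
as $m\to\infty$, uniformly for $\dist(z,D)\le A\delta_m$. The function $\cQ$ exposes $D$, and $\cQ(w)=\hat Q(w)$. The function $\cB_0$ is zero-free on $D$ and positive at $w$, and
\begin{equation}\label{B0}
|\cB_0|^2=2^{\frac{d-1}2}\pi^{-\frac12}|J|^{-1}(\det\partial\bar\partial Q)^{\frac12}\qquad\text{on }\Gamma.
\end{equation}
If $A$ is large enough in terms of $\kappa$, then
\[
\int_{\dist(z,\Gamma)\le A\delta_m}|\kk_{m,w}|^2e^{-2mQ}dA=1+O(m^{-\kappa-1}).
\]
\end{thm}

\noindent{\sc Commentary.} (a) For $d=1$, let $D$ be the closure of a simply connected off-spectral component whose boundary is a smooth interface with $\cS$. By Proposition \ref{regular} we recover the main theorem of \cite{HW}, with $C^\infty$ in place of real-analytic data.

(b) The square in \eqref{exposed} cannot be replaced by a fourth power. For $Q=Q_1(z_1)+|z_2|^4$, with $Q_1$ as in (a), the kernel factors, and at $w=(w_1,0)$ the power $m^{3/4}$ becomes $m^{1/2}$. We make no claim about off-spectral points which lie on no exposed curve.

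\subsection{The diagonal, stability, and partial Bergman kernels}
Fix an exposed disc $D$. We call a potential $Q'\ge\psi_0$ \emph{close} to $Q$ if it is $C^\infty$-close to $Q$ on a fixed neighborhood of $\Gamma$, while $e^{-Q'}$ and $\widehat{Q'}$ are uniformly close to $e^{-Q}$ and $\hat Q$ on a fixed neighborhood of $D$. After lowering $\psi_0$, this includes all uniformly small perturbations which are $C^\infty$-small near $\Gamma$.

\begin{thm}\label{stable}
{\rm(a)} In the setting of Theorem \ref{main}, if $(Q',w')$ is close enough to $(Q,w)$, then $w'$ is an interior point of an exposed disc for $Q'$. For given $\kappa$ and $A$, the estimates of Theorem \ref{main} are uniform near $(Q,w)$.

{\rm(b)} The interior points of exposed discs form an open set. There $\hat Q$ is $C^\infty$, its Levi form has rank $d-1$, and locally uniformly
\[
K_m(w,w)=m^{d-\frac12}e^{2m\hat Q(w)}\Big\{\sum_{j=0}^\kappa m^{-j}b_j(w)+O(m^{-\kappa-1})\Big\}
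\]
with smooth $b_j$. If $\det'$ denotes the product of the nonzero eigenvalues, then
\begin{equation}\label{b0}
b_0(w)=\frac{2^{d-1}}{\sqrt\pi}\,\frac{(\det'\partial\bar\partial\hat Q(w))^{1/2}}{|f'(0)|}
\exp\Big(\frac12\int_\T\log\det(\partial\bar\partial Q)\circ f\,ds\Big).
\end{equation}
\end{thm}

This also gives the root function expansion of \cite{HW} in every dimension. Let $P$ be a polynomial, and suppose that $Q_\tau=Q-\tau\log|P|$ is a potential for $\tau$ near $\tau_0>0$. The envelope $\hat Q_\tau$ is locally bounded and concave in $\tau$, so $Q_\tau$ is close to $Q_{\tau_0}$. For $\tau=n/m$, multiplication by $P^n$ maps $A^2_{mQ_\tau}$ isometrically onto the functions in $A^2_{mQ}$ divisible by $P^n$. It takes the coherent state at $w$ to the normalized partial Bergman kernel, up to a unimodular factor, or to the root function if $P(w)=0$. An exposed disc for $Q_{\tau_0}$ therefore gives their expansion, uniformly for $n/m$ near $\tau_0$.

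\subsection{Curves of general topology}
It is natural to ask whether $D$ has to be a disc. The answer depends on the precision required.

\begin{thm}\label{topology}
{\rm(a)} Let $D$ be any exposed bordered curve and $w\in D^\circ$. Then
\[
K_m(w,w)=m^{d-\frac12}e^{2m\hat Q(w)}(\beta_m+o(1)),
\]
where $\beta_m$ is the value of the Gaussian extremal problem \eqref{beta}. It is a positive continuous function of the character of $e^{mh}$.

{\rm(b)} There are two smooth potentials $Q,Q'$ on $\C^2$, an annulus $D$ exposed for both, and a point $w\in D^\circ$, such that $Q=Q'$ near $D$ but their kernels satisfy
\[
K_m'(w,w)/K_m(w,w)\ne1+O(m^{-5}).
\]
Moreover, the mass of $|\kk_{m,w}|^2e^{-2mQ}$ outside a fixed neighborhood of $D$ is not $O(m^{-5})$.
\end{thm}

Thus there is in general no complete expansion determined by the germ of $Q$ along $D$.

\subsection{A guide to the proofs}
As in \cite{HW}, we position the problem canonically, construct an approximate coherent state $F$, and correct it by a $\bar\partial$-estimate. As in \cite{HWb}, we look for $F$ by asking that $|F|^2e^{-2mQ}dA$ represent evaluation at $w$. Section \ref{s:exp} solves this moment problem formally. It then passes to arbitrary test functions by analytic continuation in a dilation parameter. Section \ref{s:discs} studies exposed discs, and Section \ref{s:top} treats other curves. The letters $c,C$ denote positive constants independent of $m$.

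\section{Expansions of normalized kernels along a disc}\label{s:exp}

\subsection{Tubular coordinates and auxiliary functions}\label{ss:tube}
In this subsection $D$ is any exposed curve. Let $\cA$ be the algebra of smooth functions on $\Sigma$ which are holomorphic in the interior. We extend its elements smoothly across $\partial\Sigma$ by a fixed continuous linear operator. Near each boundary circle we use a holomorphic coordinate $\zeta=e^{x+i\theta}$ in which $\Sigma=\{x\le0\}$. For a disc, $\zeta$ is the standard coordinate. We put $x_+=\max(x,0)$, extended by zero over $\Sigma$.

There is a $d\times(d-1)$ matrix $\sN$ over $\cA$ whose columns complete the tangent of $D$ to a frame. To see this for $d\ge2$, let $(a_1,\dots,a_d)$ be the derivative of $f$ along a zero-free holomorphic vector field. In generic linear coordinates, $a_1\ne0$ on $\partial\Sigma$, and $a_2\ne0$ at the finitely many zeros of $a_1$. Interpolating $\log a_2$ at these zeros, with multiplicities, gives $a_2+ba_1=e^\phi$ with $b,\phi\in\cA$. Now take the columns $e_1-be_2,e_3,\dots,e_d$.

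We use the coordinates
\[
z=f(\zeta)+\sN(\zeta)u,\qquad u\in\C^{d-1},\qquad J=\det(\partial_\zeta f,\sN)
\]
near $D$. The map is holomorphic in $u$, and its $\bar\zeta$-derivative is $O(x_+^\infty)$. Also $\dist(z,D)^2\asymp x_+^2+|u|^2$. We may replace $h$ by its Taylor polynomial of degree two in $u$, which is a holomorphic polynomial with coefficients in $\cA$.

The function $R=2(Q-\Re h)$ vanishes on $\Gamma$ and is at least $c(x_+^2+|u|^2)$. Its quadratic Taylor term in $(x,u)$ is even, so it is positive definite. We write it as
\begin{equation}\label{R2}
R_2(\theta;x,u)=\lambda(x-\Re b^Tu)^2+q(u),\qquad q(u)=u^*\sA u+\Re u^T\sS u.
\end{equation}
Here $\lambda>0$, $b$, $\sA=\sA^*>0$ and $\sS=\sS^T$ are smooth in $\theta$, and $q$ is positive definite. Since $Q>\Re h$ on $D^\circ$, we get
\begin{equation}\label{well}
Q-\Re h\ge c\dist(\cdot,\Gamma)^2\quad\text{near }D.
\end{equation}
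The Levi form of $R$ on $\Gamma$ is $\frac\lambda2|d\log\zeta-b^Tdu|^2+du^*\sA\,du$. Hence $Q$ is strictly plurisubharmonic there, and
\begin{equation}\label{levi}
\lambda\det\sA=2^{d+1}|J|^2\det\partial\bar\partial Q.
\end{equation}

Let $\chi$ be a cut-off which equals $1$ for $x_+^2+|u|^2\le m^{-4/5}$, vanishes for $x_+^2+|u|^2\ge4m^{-4/5}$, and has gradient $O(m^{2/5})$. For smooth $G$ and $z$ near $\Gamma$ we have the standard estimate
\begin{equation}\label{local}
|G(z)|e^{-mQ(z)}\le Cm^{d/2}\|G\|_{mQ}+C\sup|\bar\partial G|e^{-mQ}.
\end{equation}
It follows from the Bochner--Martinelli formula on a ball of radius $m^{-1/2}$, after removing the affine part of $Q$.

\subsection{Canonical positioning}\label{ss:can}
From now on $D$ is a disc, $h(w)$ is real, and $\cA_0=\{g\in\cA:g(0)=0\}$. Let $\Pi$ and $\Pi_0$ be the projections onto nonnegative and positive frequencies on $\T$. Let $H_0^k$ be the range of $\Pi_0$ in the vector-valued Sobolev space $W^{k,2}(\T)$.

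For any smooth $\sA=\sA^*>0$ and $\sS=\sS^T$, the real-linear operator
\begin{equation}\label{toep}
Tu=\Pi_0[\sA u+\bar\sS\bar u]
\end{equation}
is Fredholm of index zero on each $H_0^k$. Indeed, the second term and the commutator $[\Pi_0,\sA]$ are smoothing, so $\Pi_0\sA^{-1}$ is a parametrix, and $\sA$ can be deformed to $I$. The operator is symmetric for the real $L^2$ product, and its quadratic form is $\int q(u)ds$.

\begin{lem}\label{canon}
After replacing $h$ by $h+\frac12u^T\sB u$, with $\sB$ a symmetric matrix over $\cA$, and changing the frame $\sN$, the form $q$ is still positive definite and
\begin{equation}\label{can}
p=\partial_uq(u)\iff u=\bar p+\sC p,
\end{equation}
where $\sC$ has entries in $\cA_0$. The changes depend smoothly on $q$, and are trivial if \eqref{can} already holds.
\end{lem}

\begin{proof}
Since $q>0$, the operator $T$ is invertible on every $H^k_0$. So for each $a\in\C^{d-1}$ there is a unique $u\in\cA^{d-1}$ with $u(0)=a$ such that $p=\partial_uq(u)=\bar\sA\bar u+\sS u$ lies in $\cA^{d-1}$. Write
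\[
u=U_1a+U_2\bar a,\qquad p=P_1a+P_2\bar a,\qquad U_1(0)=I,\quad U_2(0)=0.
\]
For two such solutions, $u^Tp'-p^Tu'=-2i\Im u^*\sA u'$ on $\T$. The left side is holomorphic, so it is an imaginary constant. Its $(\bar a,\bar a')$-coefficient vanishes at the origin, and hence its $(a,a')$-coefficient vanishes too. Comparing the mixed coefficients as well, we get
\begin{equation}\label{cons}
U_1^TP_1=P_1^TU_1,\qquad U_1^TP_2-P_1^TU_2=\sM:=P_2(0)=\sM^*.
\end{equation}
Adding the identities $\int q(u)ds=\Re a^Tp(0)$ for $a$ and $ia$ shows that $\sM>0$. On $\T$, the second identity in \eqref{cons} reads
\begin{equation}\label{pos}
U_1^T\bar\sA\,\bar U_1=\sM+U_2^*\sA U_2,
\end{equation}
so $U_1$ is invertible there. Deform $q$ linearly to $|u|^2$, for which $U_1=I$. This shows that $\det U_1$ has winding number zero, so $U_1$ is invertible over $\cA$.

Put $\sB=P_1U_1^{-1}$, which is symmetric by \eqref{cons}. The new form $q-\Re u^T\sB u$ has gradient
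\begin{equation}\label{grad}
p-\sB u=(U_1^T)^{-1}\sM\bar a
\end{equation}
at the point $u=U_1a+U_2\bar a$. Its gradient map is thus onto, so the form is nondegenerate. This holds throughout the deformation, and therefore the form is positive definite. Finally substitute $u=U_1\bar\sM^{-1/2}\tilde u$. The gradient becomes $\tilde p=\sM^{1/2}\bar a$, and $\tilde u=\overline{\tilde p}+\sC\tilde p$ with $\sC=\bar\sM^{1/2}U_1^{-1}U_2\sM^{-1/2}$.
\end{proof}

\begin{lem}\label{barrier}
The new function $h^\circ=h+\frac12u^T\sB u$ also exposes $D$.
\end{lem}

\begin{proof}
Put $\rho=x_+^2+e^{|\zeta|^2}|u|^2$. In the standard complex structure of $(\zeta,u)$, its Levi form is at least $c(|du|^2+|u|^2|d\zeta|^2)$, and at least $c(|du|^2+|d\zeta|^2)$ where $x>0$. By Lemma \ref{canon}, \eqref{well} holds for $h^\circ$. So we may fix $\eta>0$ such that $\Re h+2\eta\rho\le\hat Q$ and $\Re h^\circ+\eta\rho\le Q$ near $D$.

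Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\sigma>0$ put
\[
\psi=\Re h+\vartheta(\sigma\log|u|)\Re(h^\circ-h)+\eta\rho .
\]
Then $\psi\le Q$ near $D$, and $\psi$ is bounded in $C^{1,1}$ uniformly in $\sigma$. The derivatives of $\vartheta(\sigma\log|u|)$ of order $k=1,2$ are $O(\sigma|u|^{-k})$. Hence for $|\zeta|<1$ the Levi form of $\psi-\eta\rho$ is $O(\sigma)(|du|^2+|u|^2|d\zeta|^2)$. For $x>0$ there are further errors $O(x)$, since the coordinates and coefficients are not holomorphic there.

Thus $\psi$ is plurisubharmonic near $\{\rho\le\delta\}$ if $\delta$ and $\sigma$ are small. Decreasing $\sigma$, we also get $\psi<\hat Q$ near $\{\rho=\delta\}$, because the middle term is $O(e^{-2/\sigma})$. The function equal to $\max(\psi,\hat Q)$ on $\{\rho<\delta\}$ and to $\hat Q$ elsewhere is then a plurisubharmonic minorant of $Q$. So $\hat Q\ge\psi$ on $\{\rho<\delta\}$, and $\psi=\Re h^\circ+\eta\rho$ close to $D$.
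\end{proof}

We assume from now on that \eqref{can} holds, and call the coordinates \emph{canonical}. Write $y=(x,v)\in\R\times\C^{d-1}$, and let $dy$ be $\pi^{1-d}$ times Lebesgue measure. Let $\E$ be expectation for the probability density $\Phi_0(\theta,y)$ proportional to $e^{-R_2(\theta;y)}$. The marginal density of $v$ is proportional to $e^{-q}$. With $p=\partial_vq$, integration by parts gives $\E[vp^T]=I$ and $\E[v\bar p^T]=0$. Hence
\begin{equation}\label{cov}
\E[vv^T]=\sC,\qquad\E[\bar vv^T]=I.
\end{equation}
By \eqref{can}, the Schur complement $\sA-\bar\sS\bar\sA^{-1}\sS$ equals $I$, so $\int e^{-R_2}dy=\pi^{1/2}(\lambda\det\sA)^{-1/2}$. Let $B_0\in\cA$ be the zero-free function with $B_0(0)>0$ and boundary modulus \eqref{B0}. By \eqref{levi},
\begin{equation}\label{norm}
2|J|^2|B_0|^2e^{-R_2}=\Phi_0 .
\end{equation}

\begin{rem}
The canonical $h$ maximizes $\int\log\det R_2\,ds$ among exposing functions. Indeed, this functional is concave, and its derivative in the direction $u^T\sB u$ is a multiple of $\Re\int\operatorname{tr}(\sB\sC)ds=0$. Lemma \ref{canon} is a form of the maximum entropy solution of the Nehari problem, due to Arov--Krein and Dym--Gohberg; see \cite{DG}.
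\end{rem}

\subsection{The formal moment problem}
Put $\eps=m^{-1/2}$ and rescale by $\zeta=e^{\eps x+i\theta}$, $u=\eps v$. A polynomial has \emph{type $l$} if its monomials have degree at most $l+2$ and congruent to $l$ modulo $2$. We try
\begin{equation}\label{F}
F=m^{\frac d2-\frac14}B_0(\zeta)\exp\Big(mh+\sum_{l=1}^N\eps^lE_l(\zeta,v)\Big),
\end{equation}
where $E_l\in\cA[v]$ has type $l$. Write $|F|^2e^{-2mQ}dA=\Phi\,dy\,ds$. The Jacobian is $\eps^{2d-1}$ times a smooth function of $(\theta,\eps y)$, which equals $2|J|^2$ at $y=0$. By \eqref{norm} and Taylor's formula,
\[
\log\Phi\sim\sum_{l\ge0}\eps^lL_l(\theta,y),\qquad L_0=\log\Phi_0,
\]
where $L_l$ is a real polynomial of type $l$ in $y$. For $l\ge1$, the difference $L_l-2\Re E_l(e^{i\theta},v)$ involves only $E_1,\dots,E_{l-1}$.

For the rest of this subsection we take $N=\infty$ and work with formal series in $\eps$. For $t\in\C$, apply the algebra automorphism $\exp(i(1-t)\eps x\partial_\theta)$ to $\log\Phi$ and to $\Phi$, and call the results $\sum\eps^lL^t_l$ and $\sum\eps^l\Phi_l^t$. Then $L_0^t=L_0$, while $L_l^t$ has type $l$ and depends on $E_l$ as $L_l$ does. Each $\Phi^t_l$ is $\Phi_0$ times a polynomial in $(t,y)$, and
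\begin{equation}\label{transport}
\partial_t\Phi_l^t=-ix\,\partial_\theta\Phi^t_{l-1}.
\end{equation}

\begin{lem}\label{formal}
The $E_l$ can be chosen, with $E_l(0,0)$ real, so that
\[
\int v^\alpha\Phi_l^0(\theta,y)\,dy\in\cA_0\qquad\text{for all }(\alpha,l)\ne(0,0).
\]
\end{lem}

\begin{proof}
Consider $Z(\theta,\xi)=\sum_l\eps^l\int e^{\xi^Tv}\Phi_l^0dy$. Completing the square gives
\[
Z=e^{\frac12\xi^T\sC\xi}\,\E\Big[\exp\sum_{l\ge1}\eps^lL_l^0(\theta,y+y_\xi)\Big]
=\exp\Big(\tfrac12\xi^T\sC\xi+\sum_{l\ge1}\eps^lW_l(\theta,\xi)\Big),
\]
where the last equality defines $W_l$. The complex shift $y_\xi=\E[y\,\xi^Tv]$ is linear in $\xi$. By \eqref{cov}, it sends $v$ to $v+\sC\xi$ and $\bar v$ to $\bar v+\xi$. Since $\cA_0$ is an algebra containing the entries of $\sC$, it suffices to put all coefficients of all $W_l$ in $\cA_0$.

The polynomial $W_l$ is a linear combination of joint cumulants of the shifted $L^0_{l_1},\dots,L^0_{l_r}$, with $l_1+\dots+l_r=l$. By Wick's formula a cumulant is a sum over connected diagrams, and these have at least $r-1$ contractions. Each contraction lowers the degree by two. So the degree in $\xi$ is at most $\sum(l_i+2)-2(r-1)=l+2$, and $W_l$ has type $l$.

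Suppose that $E_1,\dots,E_{l-1}$ have been found. Put
\[
\tilde E_l(\zeta,\xi)=\E[E_l(\zeta,v+\xi)]=\exp(\tfrac12\partial_\xi^T\sC\partial_\xi)E_l(\zeta,\xi)=\sum_\alpha e_\alpha(\zeta)\xi^\alpha.
\]
The map $E_l\mapsto\tilde E_l$ is a bijection of the polynomials of type $l$ over $\cA$, so we may prescribe the $e_\alpha$. We have
\[
W_l=\tilde E_l(\zeta,\sC\xi)+\sum_\alpha(\bar e_\alpha+\omega_\alpha)\xi^\alpha,
\]
where $\sum\omega_\alpha\xi^\alpha$ is already known and has type $l$. Choose
\[
e_\alpha=-\Pi\bar\omega_\alpha\quad(\alpha\ne0),\qquad e_0=-\Pi\bar\omega_0+\tfrac12\int\bar\omega_0\,ds.
\]
All nonconstant coefficients of $W_l$ then lie in $\cA_0$. The constant coefficient lies in $\cA$ and has mean $i\Im\int\omega_0ds$. By the induction hypothesis this mean equals $\iint\Phi_l^0\,dy\,ds$. By \eqref{transport} it also equals $\iint\Phi_l^1\,dy\,ds$, which is real. So it vanishes. Finally $E_l(0,0)=e_0(0)$, as $\sC(0)=0$, and this number is real.
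\end{proof}

Write $\Phi^t_{\le N}=\sum_{l\le N}\eps^l\Phi_l^t$. The lemma gives
\begin{equation}\label{moments}
\iint g(e^{i\theta},v)\Phi^0_{\le N}\,dy\,ds=g(0,0),\qquad g\in\cA[v].
\end{equation}

\subsection{The approximate reproducing property}
Let $F$ be given by \eqref{F}, with $N\geq1$ finite. Since $\eps^l(1+|v|)^{l+2}\to0$ for $|v|\le Cm^{1/10}$, we have $|F|\asymp m^{d/2-1/4}e^{m\Re h}$ for such $v$. Put $Y=\{|y|\le m^{1/10}\}$. By \eqref{well}, $|\chi F|e^{-mQ}=O(m^{-\infty})$ off $\T\times Y$. On $\T\times Y$, Taylor's formula gives
\begin{equation}\label{taylor}
\Phi=\Phi^1_{\le N}+O\big(\eps^{N+1}(1+|y|)^{3N+3}e^{-R_2}\big).
\end{equation}
In particular $\|\chi F\|_{mQ}=1+O(\eps^{N+1})$, by \eqref{transport} and \eqref{moments}.

\begin{lem}\label{repro}
There is $\gamma>0$, independent of $N$, such that for all $G\in A^2_{mQ}$,
\[
\langle G,\chi F\rangle_{mQ}=G(w)/F(w)+O\big(m^{\frac14-\gamma N}\|G\|_{mQ}\big).
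\]
\end{lem}

\begin{proof}
Let $\|G\|_{mQ}=1$, and regard $g=G/F$ as a function of $(\zeta,v)$. It is holomorphic in $v$, and in both variables for $|\zeta|<1$. By \eqref{local} and Cauchy's estimate, for $|y|\le Cm^{1/10}$ we have
\begin{equation}\label{gb}
|g|\le Cm^{1/4}e^{R_2/2},\qquad|\partial_{\bar\zeta}g|=O(m^{-\infty})e^{R_2/2}.
\end{equation}
Define
\[
I(t_1,t_2)=\int_\T\int_Yg(e^{t_1\eps x+i\theta},t_2v)\,\Phi^{t_1}_{\le N}(\theta,y)\,dy\,ds.
\]
By \eqref{taylor} and \eqref{gb}, $\langle G,\chi F\rangle_{mQ}=I(1,1)+O(\eps^N)$.

\smallskip\noindent{\sc Step 1: bounds for complex parameters.} Choose a bounded convex neighborhood $\mathcal U\subset\C^2$ of $\{(t,t):0\le t\le1\}$ on which
\[
R_2(\theta;x\Re t_1,t_2v)\le\tfrac32R_2(\theta;x,v).
\]
It depends only on $R_2$. Moving $\theta$ by $\eps x\Im t_1$ changes $R_2$ by $O(\eps|y|^3)=o(1)$. So for $(t_1,t_2)\in\mathcal U$ the factor $g$ in the integrand is $O(m^{1/4}e^{3R_2/4})$, and $I=O(m^{1/4})$. In the same way $\partial_{\bar t_1}I=O(m^{-\infty})$, while $\partial_{\bar t_2}I=0$.

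On the factor $g$, the operator $\partial_{t_1}$ acts as $-i\eps x\partial_\theta$, up to a multiple of $\partial_{\bar\zeta}g$. By \eqref{transport},
\[
(\partial_{t}+i\eps x\partial_\theta)\Phi^{t}_{\le N}=i\eps^{N+1}x\partial_\theta\Phi_N^{t}.
\]
Integration by parts in $\theta$ therefore gives $\partial_{t_1}I=O(\eps^N)$ on $\mathcal U$.

\smallskip\noindent{\sc Step 2: small dilations.} Fix $t_0\in(0,1)$ such that $\mathcal U$ contains the closed bidisc of radius $2t_0$, and let $|t|\le t_0$. By Step 1, $I(t,t)=I(0,t)+O(\eps^N)$. Expand $g=\sum g_k$ into homogeneous polynomials $g_k\in\cA[v]$. Cauchy's estimate in $t_2$ gives
\begin{equation}\label{gk}
(2t_0)^k|g_k(e^{i\theta},v)|\le Cm^{1/4}e^{3R_2(\theta;y)/4},\qquad y\in Y.
\end{equation}
The terms with $k>m^{1/10}$ thus contribute $O(m^{-\infty})$ to $I(0,t)$.

For $k\le m^{1/10}$, the bound \eqref{gk} extends to all $y$ by homogeneity. Indeed, $r^k\le e^{k(r^2-1)/2}$ for $r\ge1$, and $R_2\ge cm^{1/5}\ge k$ on $\partial Y$. In these terms we may therefore integrate over all $y$, with total error $O(m^{-\infty})$. By \eqref{moments},
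\[
I(t,t)=g(0,0)+O(\eps^N),\qquad|t|\le t_0.
\]

\smallskip\noindent{\sc Step 3: continuation.} On the convex domain $\{t:(t,t)\in\mathcal U\}$, the function $I(t,t)-g(0,0)$ is $O(m^{1/4})$, and its $\bar t$-derivative is $O(m^{-\infty})$. Subtracting the Cauchy transform of that derivative makes it holomorphic, at a cost $O(m^{-\infty})$. The two-constants theorem bounds its value at $t=1$ by $O(m^{1/4}\eps^{2\gamma N})$, where $2\gamma$ is the harmonic measure of $\{|t|\le t_0\}$ seen from $1$. Since $g(0,0)=G(w)/F(w)$, the lemma follows.
\end{proof}

\subsection{$\bar\partial$-corrections and the expansion of the coherent state}
Let $\mathbf P_m$ be the orthogonal projection onto $A^2_{mQ}$. The next lemma holds for any exposed curve.

\begin{lem}\label{surgery}
Let $F=e^{mh}a_m$, where $a_m=O(m^C)$ and $\bar\partial a_m=O(m^{-\infty})$ on the support of $\chi$. Then $\sup|\bar\partial(\chi F)|e^{-m\hat Q}$ and $\|\chi F-\mathbf P_m(\chi F)\|_{mQ}$ are $O(m^{-\infty})$.
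\end{lem}

\begin{proof}
On the support of $\chi$ we have $\Re h\le\hat Q$ and $\bar\partial h=O(m^{-\infty})$. Where $d\chi\neq0$, \eqref{exposed} gives $m(\hat Q-\Re h)\ge cm^{1/5}$. This proves the first claim.

The weight $\varphi=2(m-1)\hat Q+2\psi_0$ satisfies $\varphi\le2mQ$ and $i\partial\bar\partial\varphi\ge2i\partial\bar\partial\psi_0>0$. Near $D$ it equals $2m\hat Q+O(1)$. H\"ormander's estimate, in the form of \cite{De}, gives a solution of $\bar\partial V=\bar\partial(\chi F)$ with
\[
\|V\|_{mQ}^2\le\int|V|^2e^{-\varphi}dA\le C\int|\bar\partial(\chi F)|_{i\partial\bar\partial\psi_0}^2e^{-\varphi}dA=O(m^{-\infty}).
\]
As $\chi F-V\in A^2_{mQ}$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $M$, take $N$ large. Lemma \ref{repro} says that $\mathbf P_m(\chi F)$ is within $O(m^{-M})$ of $K_m(\cdot,w)/F(w)$ in norm; recall that $F(w)>0$. Lemma \ref{surgery} applies, by Lemma \ref{barrier}. Since $\|\chi F\|_{mQ}=1+O(\eps^{N+1})$, we get
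\[
\|\kk_{m,w}-\chi F\|_{mQ}=O(m^{-M}).
\]
The assertion on the mass now follows from the Gaussian decay of $\Phi$.

By \eqref{local}, $\kk_{m,w}/F-1=O(m^{1/4-M}e^{R_2/2})$ on $\T\times Y$. If $M$ is large, this is $O(m^{-\kappa-1})$ within any fixed multiple of $\delta_m$ from $\Gamma$. The maximum principle on the discs $u=\mathrm{const}$ extends the bound to $\dist(z,D)\le A\delta_m$.

It remains to regroup the terms. Let $E_{l,k}$ be the part of $E_l$ of degree $k$, with $E_l=0$ for $l\le0$. As $E_l$ has type $l$, the term $\eps^lE_{l,k}(\zeta,u/\eps)$ equals $m^{1-j}E_{l,k}(\zeta,u)$, where $l=2j-2+k$ and $j\ge0$ is an integer. By Borel's lemma there are functions $H_j$, holomorphic along $D$, with Taylor series $\sum_kE_{2j-2+k,k}(\zeta,u)$. Then $H_0=O(|u|^3)$ and $H_1=O(|u|)$. Define
\[
\cQ=h+H_0,\qquad\sum_{j\ge0}m^{-j}\cB_j=B_0\exp\sum_{j\ge1}m^{1-j}H_j,
\]
the latter as formal series in $1/m$. For $\dist(z,D)\le A\delta_m$ and large $N$, the function $F$ has the stated expansion. Hence so does $\kk_{m,w}$.
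\end{proof}

\section{Exposed discs and their deformations}\label{s:discs}

\subsection{Regular leaves}
\begin{proof}[Proof of Proposition \ref{regular}]
We linearize the Monge--Amp\`ere foliation of Bedford and Kalka \cite{BK}. The vector $f'$ is null for the nonnegative Levi form of $\breve Q$ on $D$, so $\partial\breve Q\circ f$ is holomorphic. Hence there is $h_1\in\cA[u]$, of degree at most one, with
\[
2(\breve Q-\Re h_1)=q(\zeta,u)+O(|u|^3),\qquad|\zeta|\le1.
\]
Here $q=u^*\sA u+\Re u^T\sS u$, and $\sA>0$ on $\overline\D$ by the rank assumption. The Levi form of $\hat Q$ is degenerate near $D^\circ$, for otherwise we could add a bump to $\hat Q$. Rescaling $u$, we see that the Levi form of $q$ on $\D\times\C^{d-1}$ has rank $d-1$.

Its kernel is integrable. The leaves are holomorphic graphs solving $u'=-\sA^{-1}\partial_\zeta\partial_{\bar u}q$, and $p=\partial_uq$ is holomorphic along them. The equation is real-linear, with coefficients smooth on $\overline\D$. So each initial value $u(0)=a$ gives a solution with $u,p\in\cA^{d-1}$.

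The computations \eqref{cons}--\eqref{grad} now hold on all of $\overline\D$, with $\sM=\bar\sA(0)$ and $\sB(0)=\sS(0)$. Thus $q-\Re u^T\sB u$ is nondegenerate for every $\zeta$. It is positive definite at $\zeta=0$, and so everywhere. With $h=h_1+\frac12u^T\sB u$ we obtain
\[
\breve Q-\Re h\ge c|u|^2-C\dist(\cdot,D)^3\quad\text{near }D.
\]

Near $\Gamma$, the function $\hat Q-Q\le0$ vanishes for $r\ge0$ and has Laplacian bounded below. The mean value inequality excludes a jump or a kink along $r=0$. Hence $Q-\breve Q=\mu r^2$ with $\mu$ smooth, and $\hat Q=\breve Q+\mu r_+^2$. Evaluating the Levi form of $Q$ on $f'$ gives $\mu|\partial r(f')|^2>0$ on $\Gamma$. So $\mu>0$, and $D$ is transversal to $\partial\cS$. It follows that $x_+^2\le C(r_+^2+|u|^2)$, which yields \eqref{exposed}.
\end{proof}

\subsection{Stability and the leading coefficient}
We deform $f$ as a critical point of Poletsky's functional $\int Q\circ f\,ds$ \cite{Po}, in the spirit of Donaldson \cite{Do}. Ross and Witt Nystr\"om \cite{RW} used related discs to prove regularity of envelopes with a small pole along a submanifold.

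\begin{proof}[Proof of Theorem \ref{stable}]
(a) On $\Gamma$ we have $2\partial Q=\partial h$, so $\Pi_0[\bar\partial Q\circ f]=0$. The linearization $T$ of this equation has the form \eqref{toep}, now with $d\times d$ matrices. Write a variation as $\dot f=\alpha f'+\sN u$. If $\dot f(0)=0$, the Hessian of $h$ contributes nothing, by the mean value property. The quadratic form of $T$ is then
\begin{equation}\label{second}
\frac12\int_\T\Big(\lambda\big(\Re(\bar\zeta\alpha-b^Tu)\big)^2+q(u)\Big)ds.
\end{equation}
It vanishes only if $u=0$ and $\alpha\in i\R\zeta$. By rotation invariance, the kernel of $T$ is exactly $\R e$, where $e=i\zeta f'$. So $(\phi,\mu)\mapsto T\phi-\mu e$ is an isomorphism from $(H_0^k\cap e^\perp)\times\R$ onto $H_0^k$.

The implicit function theorem with $k=5$ gives a nearby embedded disc $\tilde f=f+w'-w+\phi$ with $\Pi_0[\bar\partial Q'\circ\tilde f]=\mu e$. Moreover $\mu=0$, because
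\[
0=\int\partial_\theta(Q'\circ\tilde f)\,ds=2\mu\Re\langle\partial_\theta\tilde f,e\rangle .
\]
Thus $(\tilde f,\partial Q'\circ\tilde f)$ is a holomorphic disc, continuous on $\overline\D$, with boundary in the graph of $\partial Q'$. This graph is a $C^\infty$ totally real submanifold, so the disc is $C^\infty$ on $\overline\D$ by \cite{Ch}. At such a solution the augmented linearization is injective and has index zero for every $k\geq5$. The implicit function theorem and local uniqueness show that $\tilde f\in\cA^d$ depends continuously on $(Q',w')$, and smoothly on $w'$.

Use the coordinates $\tilde f+\sN u$. Since $\partial Q'\circ\tilde f\in\cA^d$, we can adjust the terms of degree zero and one in $h$ so that $Q'-\Re\tilde h$ vanishes to second order on the new boundary curve. Its Hessian there is close to the old one. Apply Lemma \ref{canon}, which changes the data only slightly. Then \eqref{well} holds uniformly.

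For fixed small $\eta$ and $\delta$, the function $\Re\tilde h+\eta\rho$ is plurisubharmonic and at most $Q'$ near $\{\rho\le\delta\}$, as in Lemma \ref{barrier}. It is less than $\widehat{Q'}$ near $\{\rho=\delta\}$, by \eqref{exposed} and closeness. The gluing in that lemma shows that $\tilde h$ exposes the new disc, with uniform constants. The interior of this disc is off-spectral by \eqref{well} and the maximum principle. Each estimate in Section \ref{s:exp} involves only these constants and finitely many derivatives of the data. This proves (a).

(b) By (a) the set is open, and $\hat Q(w')=\int Q\circ f_{w'}ds$ is smooth, where $f_{w'}$ is the disc through $w'$. The expansion follows from $K_m(w,w)=\kk_{m,w}(w)^2$. Its coefficients are smooth, since every step of their construction is smooth in parameters.

As $h$ is holomorphic along $D$,
\[
(\hat Q-\Re h)(w')=\int(Q-\Re h)\circ f_{w'}\,ds+O(|w'-w|^3).
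\]
The derivative $\dot f$ of $f_{w'}$ in a direction $\dot w$ solves the linearized equation. It therefore minimizes \eqref{second} subject to $\dot f(0)=\dot w$. The first term of \eqref{second} can be made zero for any $u$ and $\alpha(0)$. By \eqref{can}, the minimizer of $\int q(u)ds$ with $u(0)=a$ is $a+\sC\bar a$, and the minimum is $|a|^2$.

Hence $2\partial\bar\partial\hat Q(w)$ is the Hermitian form $\alpha f'(0)+\sN(0)a\mapsto|a|^2$. It has rank $d-1$, and
\[
2^{d-1}{\det}'\partial\bar\partial\hat Q(w)=|f'(0)|^2/|J(0)|^2 .
\]
Together with \eqref{B0} and the harmonicity of $\log|B_0^2J|$, this gives \eqref{b0}.
\end{proof}

\subsection{Line bundles and more general volume forms}
Let $Q$ be a continuous weight on an ample line bundle $L$ over a compact manifold $X$ with a smooth volume form. Suppose that $D$ lies in a chart where $L$ is trivial and the volume form is $V\,dA$. Then Theorems \ref{main} and \ref{stable} hold for $H^0(X,L^m)$, with $\det\partial\bar\partial Q$ replaced by $V^{-2}\det\partial\bar\partial Q$ in \eqref{B0} and \eqref{b0}.

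Indeed, $V$ enters only through the Jacobian in $\Phi$, and all steps but Lemma \ref{surgery} take place near $D$. In that lemma, take a smooth positively curved weight $\psi_0\le Q$. Use $\varphi=2(m-k)\hat Q+2k\psi_0$, with $k$ fixed so that $L^k\otimes K_X^{-1}$ is positively curved.

\section{Exposed curves of general topology}\label{s:top}

\subsection{The leading term}
We use the notation of Subsection \ref{ss:tube}, with $w=f(\zeta_0)$. Every unitary character of $\pi_1(\Sigma)$ is the character of a zero-free multivalued holomorphic function, namely the exponential of an abelian integral with prescribed periods. Locally this function can be chosen to depend continuously on the character. Choose such functions $\mu_m$, in a $C^\infty$-compact family, so that $\mu_me^{mh}$ is single-valued. Put
\begin{equation}\label{beta}
\beta(\mu)=\sup_{0\ne g\in\cA[v]}\frac{|\mu(\zeta_0)g(\zeta_0,0)|^2}{\|g\|_\mu^2},\qquad
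\|g\|_\mu^2=2\int_{\partial\Sigma}\int|\mu Jg|^2e^{-R_2}dy\,ds,
\end{equation}
and $\beta_m=\beta(\mu_m)$. By subharmonicity $\beta(\mu)$ is finite. It is positive and continuous in $\mu$, and it depends only on the character.

\begin{proof}[Proof of Theorem \ref{topology}(a)]
Passing to subsequences, we may assume that $\mu_m\to\mu$. For $g\in\cA[v]$ put $F=m^{d/2-1/4}\mu_me^{mh}g(\zeta,u/\eps)$. Then $\|\chi F\|_{mQ}\to\|g\|_\mu$. By Lemma \ref{surgery}, \eqref{local} and the maximum principle on $D$,
\[
\mathbf P_m(\chi F)(w)=F(w)+O(m^{-\infty})e^{m\hat Q(w)}.
\]
The extremal property of $K_m(w,w)$ gives the lower bound.

For the upper bound, write $\kk_{m,w}=m^{d/2-1/4}\mu_me^{mh}g_m(\zeta,u/\eps)$. A subsequence of $g_m(e^{\eps x+i\theta},v)$ converges weakly in $L^2_{\rm loc}$ to a function $g$, holomorphic in $v$, with $\|g\|_\mu\le1$. As in \eqref{gb}, applying $\partial_x+i\eps\partial_\theta$ to these functions gives $O(m^{-\infty})$ locally. So $g$ does not depend on $x$.

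Apply Cauchy's theorem on the contours $x=\mathrm{const}$, average over $-1<x<0$, and pass to the limit. We find that each Taylor coefficient of $g$ in $v$ annihilates the holomorphic differentials which are smooth on $\Sigma$. By the F. and M. Riesz theorem for bordered surfaces \cite{Ro}, it lies in the $L^2(\partial\Sigma)$-closure of $\cA$. A differential with a simple pole at $\zeta_0$ gives in the same way $g_m(\zeta_0,0)\to g(\zeta_0,0)$. Evaluation at $(\zeta_0,0)$ is $\|\cdot\|_\mu$-continuous, so it remains to show that $g$ lies in the $\|\cdot\|_\mu$-closure of $\cA[v]$.

For fixed $\theta$ we have $|g(v)|^2\le Ce^{q(v)}\int|g|^2e^{-q}$. Hence $t\mapsto g(\cdot,tv)$ is a holomorphic Hilbert space valued function near $[0,1)$. Its Taylor coefficients at $0$ lie in the closure, and so do all its values. By a change of variables it stays bounded as $t\uparrow1$, and it converges weakly to $g$. Thus $|\mu(\zeta_0)g(\zeta_0,0)|^2\le\beta(\mu)$, as required.
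\end{proof}

\subsection{An annulus without a complete local expansion}
For $v\in\C$ and $a=\pi/5$, put
\[
q_\pm(v)=|v|^2\sec a\pm\Re(v^2)\tan a,\qquad\varrho=e^{-q_+}+e^{-q_-},\qquad q_0=\min(q_+,q_-).
\]
Both $e^{-q_\pm}dA$ are probability measures, and $q_0\ge|\Im v^2|$.

\begin{lem}\label{tail}
Let $F_0$ be the reproducing kernel at $0$ for the entire functions in $L^2(\varrho\,dA)$. Then $\int_{|v|>r}|F_0|^2\varrho\,dA$ is not $O(r^{-10})$.
\end{lem}

\begin{proof}
The function $\Psi=(1+2iv^2)e^{iv^2/2}$ satisfies $|\Psi|\le C(1+|v|)^2e^{q_0/2}$ and $\mathbf H\Psi=5i\Psi$, where $\mathbf H=\partial_v^2+v^2$. We first show that $\Psi$ is orthogonal to all polynomials with respect to $\varrho$.

Let $S=\pm\tan a$. For the weight $e^{-q_\pm}$, integration by parts on holomorphic functions gives the adjoints $v^*=(\partial-Sv)\cos a$ and $\partial^*=(v+S\partial)\cos a$. So $\mathbf H$ is symmetric for both weights, and $\Psi\perp(\mathbf H+5i)P$ for every polynomial $P$. Every even polynomial is such a function plus a constant, and odd polynomials are orthogonal to $\Psi$ by parity. For the constants we use
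\[
\int e^{tv^2/2}e^{-q_\pm}dA=(1+tS)^{-1/2},\qquad t\in[0,i],
\]
and its $t$-derivative. They give
\[
\int\Psi e^{-q_\pm}dA=(1-iS)(1+iS)^{-3/2}=(\cos a)^{1/2}e^{\mp5ia/2}=\mp i(\cos a)^{1/2},
\]
and the two values cancel.

Suppose that the tail is $O(r^{-10})$. The mean value estimate on unit discs gives $|F_0|\le C(1+|v|)^{-5}e^{q_0/2}$. By dominated convergence, the function
\[
\Lambda(t_1,t_2)=\int\Psi(t_1v)\overline{F_0(t_2v)}\varrho\,dA
\]
is continuous on $[\frac12,1]^2$. For $0<t<1$ we have $\Psi(t\,\cdot)\in L^2(\varrho\,dA)$, so $\Lambda(t,1)=1$. On the other hand, $\Lambda(1,t)$ is antiholomorphic near $[0,1)$, and all its Taylor coefficients at $0$ vanish. Thus $\Lambda(1,1)$ equals both $1$ and $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}(b)]
Let $\phi\ge0$ be smooth and even, vanishing only at $\pm1$, with $\phi''(1)>0$ and $\phi(x)=|x|$ for $|x|\ge2$. Let $q(x,\cdot)$ be a smoothly varying convex combination of $q_\pm$, equal to $q_\pm$ for $\pm x\ge\frac12$. With $x=\log|z_1|$, put
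\[
Q=x+\phi(x)+\tfrac12q(x,z_2),\qquad D=\{|x|\le1,\ z_2=0\},\qquad w=(1,0).
\]
This is a smooth potential on $\C^2$. For small $\eta>0$ it has the plurisubharmonic minorant
\[
x+\eta\Big(\sqrt{1+(|x|-1)_+^2}-1\Big)+\eta|z_2|^2 .
\]
So $h=\log z_1$ exposes $D$, and $K_m(w,w)\asymp m^{3/2}$ by part (a).

Let $m$ be an integer. By the evenness of $\phi$ and the bound $e^{-q(x,\cdot)}\le\varrho$,
\[
\|z_1^{m-1}G(\sqrt m\,z_2)\|^2_{mQ}=c_m(1+O(e^{-cm}))\int|G|^2\varrho\,dA,\qquad c_m\asymp m^{-3/2},
\]
uniformly over measurable $G$. The Fourier modes in $z_1$ are orthogonal. Hence the mode of index $m-1$ of $K_m(\cdot,w)$ is $c_m^{-1}z_1^{m-1}F_m(\sqrt m\,z_2)$, where $F_m-F_0=O(e^{-cm})$ in $L^2(\varrho\,dA)$. The modes are also orthogonal over $\{|z_2|>1\}$, so
\[
\nu_m:=\int_{|z_2|>1}|\kk_{m,w}|^2e^{-2mQ}dA\ge c\int_{|v|>\sqrt m}|F_0|^2\varrho\,dA-O(e^{-cm}).
\]
By Lemma \ref{tail}, $\nu_m$ is not $O(m^{-5})$.

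Finally, let $Q'-Q\ge0$ be smooth, equal to $0$ for $|z_2|\le\frac12$ and to $1$ for $|z_2|\ge1$. Then $D$ is exposed for $Q'$. Testing with $\kk_{m,w}$ gives $K'_m(w,w)\ge K_m(w,w)/(1-\nu_m/2)$, which completes the proof.
\end{proof}

\end{document}
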